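# A short proof of the Kechris–Nies–Tent theorem on topological group isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechris, Nies and Tent proved that topological isomorphism of compact, of locally compact, and of Roelcke precompact closed subgroups of $S_\infty$ is Borel bireducible with graph isomorphism. We give a short, complete proof. For the lower bound, we replace their analysis of completed Mekler groups by an explicit Heisenberg group attached to an arbitrary graph. The vertices are the centralizers of index $p$, and adjacency is read from one further index. For the upper bound, we recover a group from a single 4-ary relation on cosets.

## 1. Introduction

Let $S_\infty$ be the group of permutations of $\mathbb N$, with the topology of pointwise convergence. Let $\mathrm{Sub}$ be the set of its closed subgroups. It carries the Effros Borel structure, generated by the sets $\{G: G\cap O\neq\emptyset\}$ for $O$ open. For groups, $\cong$ denotes topological isomorphism. Graphs are undirected, have no loops, and have vertex set $\mathbb N$. Their isomorphism relation is denoted $\mathrm{GI}$.

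A group in $\mathrm{Sub}$ is *Roelcke precompact* if each of its open subgroups has finitely many double cosets. It is *oligomorphic* if it has finitely many orbits on each $\mathbb N^n$.

**Main Theorem** (Kechris–Nies–Tent [KNT]). *On each of the classes of compact (that is, profinite), locally compact, and Roelcke precompact groups in $\mathrm{Sub}$, the relation $\cong$ is Borel bireducible with $\mathrm{GI}$. On the oligomorphic groups it is Borel reducible to $\mathrm{GI}$.*

This follows from two sharper statements, which contain Theorems 4.3 and 3.1 of [KNT] respectively. We prove both.

**Theorem A.** *Let $p$ be an odd prime. There is a Borel map $\Gamma\mapsto P(\Gamma)$ from graphs to compact subgroups of $S_\infty$ of nilpotency class 2 and exponent $p$ such that*
$$\Gamma\cong\Gamma'\iff P(\Gamma)\cong P(\Gamma')\iff P(\Gamma)\text{ and }P(\Gamma')\text{ are isomorphic as abstract groups.}$$
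*Consequently every $S_\infty$-orbit equivalence relation is Borel reducible to isomorphism of such groups.*

**Theorem B.** *Let $\mathcal V\subseteq\mathrm{Sub}$ be Borel. For each $G\in\mathcal V$, let $\mathcal N_G$ be a countable neighbourhood basis of $1$ consisting of open subgroups of $G$. Assume that $\{(G,U):G\in\mathcal V,\ U\in\mathcal N_G\}$ is Borel, and that every topological isomorphism $G\to H$ between members of $\mathcal V$ maps $\mathcal N_G$ onto $\mathcal N_H$.*

*Then there are Borel maps $G\mapsto\widehat G\in\mathrm{Sub}$ and $G\mapsto R_G\subseteq\mathbb N^4$ on $\mathcal V$ such that $\widehat G\cong G$ and*
$$G\cong H\iff \widehat G\text{ and }\widehat H\text{ are conjugate in }S_\infty\iff(\mathbb N,R_G)\cong(\mathbb N,R_H).$$
*Moreover, a conjugating permutation can be obtained in a Borel way from an isomorphism, and conversely.*

### Previous proofs

**Lower bound.** The only earlier proof I know is that of [N] and [KNT, §4]. It restricts to Mekler's "nice" graphs and completes Mekler's groups [M]. It then extends their normal form and commutator formula to infinite products. Finally it recovers the graph by a four-case analysis of centralizers, with inductions in two of the cases.

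For *finite* graphs there are other reductions to groups of class 2 and exponent $p$. Grochow and Qiao [GQ] use gadgets that distinguish basis vectors by rank, and He and Qiao [HQ] use a determinant expansion.

**Upper bound.** There are two proofs in [KNT]. One lets $G$ act on cosets and then invokes the Becker–Kechris theorem on universality of the logic action. The other rebuilds $G$ from filters of left and right cosets. This second approach was developed into dualities in [NST] and [NS].

Rosendal and Zielinski [RZ] independently obtained the upper bound for the four classes by using compactifications. Nies, Schlicht and Tent observed that conjugacy is classified by the orbit relations of all arities [NST, Fact 4.1]. They also proved a stronger upper bound for oligomorphic groups, which we do not address.

### What is new

The main contribution is the proof of Theorem A in §2. It applies to every graph. It needs no nice graphs, presentations, completions, normal forms or infinite products of group elements. The centralizer analysis reduces to Lemma 1, whose proof takes a few lines.

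Building groups from bilinear maps is classical [B], and distinguishing generators by rank is in the spirit of [GQ]. The new ingredient is a bilinear map for which the recovery of the graph is immediate, even when supports are infinite.

The gain in the upper bound is more modest. We keep the coset action of [KNT] and observe that it is 2-closed in Wielandt's sense [W]. One lemma then yields both the reduction to conjugacy and a classification in a finite language, with no filters and no appeal to the Becker–Kechris theorem. As in [NS], we treat the four classes together by using Roelcke precompact open subgroups.

### Standard facts used

No result of [KNT] or [M] is used. We need only the following.

- **(F1)** There are Borel maps $d_i$ ($i\in\mathbb N$) from the nonempty closed subsets of $S_\infty$ to $S_\infty$ such that $\{d_i(F):i\in\mathbb N\}$ is a dense subset of $F$ [K, 12.13].
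- **(F2)** (Lusin–Novikov.) Let $T\subseteq Y\times Z$ be a Borel subset of a product of standard Borel spaces, with countable sections $T_y$. Then $\{y:T_y\ne\emptyset\}$ is Borel, and on this set there are Borel maps $f_n$ with $T_y=\{f_n(y):n\in\mathbb N\}$ [K, 18.10, 18.15]. In particular, a function with Borel graph is Borel.
- **(F3)** Isomorphism of structures on $\mathbb N$ in a fixed countable language is Borel reducible to $\mathrm{GI}$ ([FS], [G, §13.1]). So is every orbit equivalence relation of a Borel action of $S_\infty$, by [BK, 2.7.3].

The second half of (F3) is used only for the last sentence of Theorem A, exactly as in [KNT].

The relation "$g\in F$" is Borel, since it says that $F$ meets every basic open set containing $g$. A nonempty closed set $F$ is a subgroup if and only if $d_i(F)d_j(F)^{-1}\in F$ for all $i,j$. Hence $\mathrm{Sub}$ is a standard Borel space.

## 2. Proof of Theorem A

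### The group

Let $\Gamma$ be a graph. A *cell* of $\Gamma$ is a singleton $\{v\}$ or an edge $\{u,v\}$. Let $\Sigma$ be the set of cells, and put
$$I=\{(v,s):v\in s\in\Sigma\},\qquad W=\mathbb F_p^2 .$$
For $a\in\mathbb F_p^{\mathbb N}$ and $b\in W^\Sigma$, define $a*b\in W^I$ by
$$(a*b)(v,s)=a(v)\,b(s).$$
Let $P(\Gamma)=\mathbb F_p^{\mathbb N}\times W^\Sigma\times W^I$, with the product topology and the Heisenberg multiplication
$$(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+a*b').$$

Since $*$ is bilinear and continuous, this is a compact topological group, with $(a,b,c)^{-1}=(-a,-b,-c+a*b)$. Directly from the multiplication law,
$$(a,b,c)\text{ and }(a',b',c')\text{ commute}\iff a*b'=a'*b. \tag{1}$$
The elements $(0,0,c)$ form a central subgroup with abelian quotient, so $P(\Gamma)$ has class 2. Also
$$(a,b,c)^n=\Bigl(na,\ nb,\ nc+\tbinom n2\,a*b\Bigr),$$
so $P(\Gamma)$ has exponent $p$, because $p$ is odd.

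An isomorphism of graphs relabels the coordinates, and so induces a topological isomorphism of the groups.

### Recovering the graph

Write $C(\cdot)$ for centralizers in $P(\Gamma)$, and $Z$ for its centre. For $S\subseteq\mathbb N$, put
$$K_S=\{(a,b,c): a\text{ vanishes on }S\}.$$
This is a subgroup of index $p^{|S|}$, and $K_S\subseteq K_{S'}$ if and only if $S'\subseteq S$. For $b\in W^\Sigma$, let $V(b)\subseteq\mathbb N$ be the union of the cells $s$ with $b(s)\ne0$.

**Lemma 1.** *Let $g=(a,b,c)\in P(\Gamma)$.*

1. *If $a=0$, then $C(g)=K_{V(b)}$.*
2. *If $a\ne0$, then $C(g)$ has index at least $p^2$ and contains no $K_S$.*

*Proof.* If $a=0$, condition (1) reads $a'*b=0$. This says that $a'$ vanishes on $V(b)$.

Suppose $a(v)\neq0$. The elements $(0,b',0)$ with $b'(s)=0$ for all $s\neq\{v\}$ form a subgroup $D$ of order $p^2$, contained in every $K_S$. If such an element commutes with $g$, then (1) at the coordinate $(v,\{v\})$ gives $a(v)\,b'(\{v\})=0$, so $b'=0$. Thus $D\cap C(g)=\{1\}$, which proves both assertions. ∎

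**Vertices.** By Lemma 1, the centralizers $C(g)$ of index $p$ are exactly the subgroups $K_{\{v\}}$, $v\in\mathbb N$. Each occurs, by taking $a=0$ and $b$ nonzero only at the cell $\{v\}$. They are pairwise distinct.

**Edges.** An element $g$ centralizes $K_S$ if and only if $K_S\subseteq C(g)$. So Lemma 1 gives
$$C(K_S)=\{(0,b,c):V(b)\subseteq S\}.$$
Taking $S=\emptyset$ shows that $Z=\{(0,0,c):c\in W^I\}$. Hence $C(K_S)/Z$ is a product of copies of $W$, one for each cell contained in $S$. For $u\ne v$ we have $K_{\{u\}}\cap K_{\{v\}}=K_{\{u,v\}}$, and therefore
$$
\bigl[\,C(K_{\{u\}}\cap K_{\{v\}}):Z\,\bigr]=
\begin{cases}p^6&\text{if }\{u,v\}\text{ is an edge},\\ p^4&\text{otherwise.}\end{cases}
$$

So $\Gamma$ is isomorphic to the graph whose vertices are the centralizers $C(g)$ of index $p$, with distinct $K,K'$ adjacent when $[C(K\cap K'):Z]=p^6$. This graph depends only on the abstract group $P(\Gamma)$. The equivalences in Theorem A follow.

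### Borelness

Let $P$ be the group of the complete graph on $\mathbb N$. For each of its pairs $(v,s)$, the map $(a,b,c)\mapsto(a(v),b(s),c(v,s))$ is a continuous homomorphism onto a group of order $p^5$. These homomorphisms separate points. Let $P$ act by left translation on the disjoint union of these finite groups, identified with $\mathbb N$. As $P$ is compact, this embeds $P$ once and for all as a closed subgroup of $S_\infty$.

Extension by zero identifies $P(\Gamma)$ with the closed subgroup of $P$ on which $b(s)$ and $c(v,s)$ vanish for all non-edges $s$ of size two.

A basic open subset of $P$ prescribes finitely many coordinates. It meets $P(\Gamma)$ if and only if every $s$ for which it prescribes a nonzero $b(s)$ or $c(v,s)$ is a cell of $\Gamma$. This is a clopen condition on $\Gamma$. Hence $\Gamma\mapsto P(\Gamma)\in\mathrm{Sub}$ is Borel.

The last sentence of Theorem A follows from (F3). ∎

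**Remarks.** The description of $\Gamma$ above is a first-order interpretation without parameters, so that feature of the original proof is retained. The same argument works in the subgroup of finitely supported triples, and reproves the Borel completeness of *countable* groups of class 2 and exponent $p$ ([M], [FS]). It also works for $p=2$, where the groups have exponent 4.

## 3. Proof of Theorem B

Let $S_{(n)}$ be the pointwise stabilizer of $\{0,\dots,n-1\}$ in $S_\infty$, and put $G_{(n)}=G\cap S_{(n)}$.

**Lemma 2.** *Let $G\in\mathrm{Sub}$ act on a countable set $X$ so that the point stabilizers $G_x$ are open and form a neighbourhood basis of $1$. Define*
$$R(x,y,x',y')\iff\exists g\in G\ (gx=x'\text{ and }gy=y').$$
*Then the action $\theta:G\to\mathrm{Sym}(X)$ is a topological isomorphism onto the closed subgroup*
$$G^*=\{\pi\in\mathrm{Sym}(X): R(x,y,\pi x,\pi y)\text{ for all }x,y\in X\}.$$

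*Proof.* The hypothesis on stabilizers makes $\theta$ a topological embedding, and clearly $\theta(G)\subseteq G^*$.

Let $\pi\in G^*$. Choose $x_n\in X$ with $G_{x_n}\subseteq G_{(n)}$, and $g_n\in G$ with $g_nx_n=\pi x_n$. Fix $y\in X$. For all large $n$ we have $G_{x_n}\subseteq G_y$. For such $n$, take $h\in G$ agreeing with $\pi$ at $x_n$ and at $y$. Then $g_n^{-1}h$ fixes $x_n$, hence fixes $y$, so $g_ny=hy=\pi y$. Thus $\theta(g_n)\to\pi$.

Since $\theta$ is an embedding, $g_n^{-1}g_m\to1$ and $g_ng_m^{-1}\to1$ as $n,m\to\infty$. So $g_n(k)$ and $g_n^{-1}(k)$ are eventually constant for each $k\in\mathbb N$. Hence $g_n$ converges to a permutation $g$. As $G$ is closed, $g\in G$, and $\theta(g)=\pi$. ∎

### The invariants

For $G\in\mathcal V$, let
$$X_G=\{gU:g\in G,\ U\in\mathcal N_G\}\times\mathbb N,$$
with $G$ acting by left translation on the first coordinate. This set is countable, and the second factor only ensures that it is infinite. The stabilizer of $(gU,m)$ is $gUg^{-1}$, so Lemma 2 applies.

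Transport $\theta(G)$ and $R$ to $\mathbb N$ along a bijection $e_G:\mathbb N\to X_G$, to be specified below. Call the results $\widehat G$ and $R_G$. Then $\widehat G$ is closed and $\widehat G\cong G$.

An isomorphism $\varphi:G\to H$ induces the bijection $(A,m)\mapsto(\varphi(A),m)$ from $X_G$ to $X_H$. It intertwines the actions, so it conjugates $\widehat G$ to $\widehat H$. Conversely, if $\widehat G$ and $\widehat H$ are conjugate, then $G\cong\widehat G\cong\widehat H\cong H$.

The relation $R_G$ is defined from the permutation group $\widehat G$, and Lemma 2 defines $\widehat G$ from $R_G$. Hence a permutation conjugates $\widehat G$ to $\widehat H$ if and only if it maps $R_G$ onto $R_H$. This proves the equivalences in Theorem B.

### Borelness

By (F2), write $\mathcal N_G=\{U_n(G):n\in\mathbb N\}$ with each $U_n$ Borel. Let the triple $t=(i,n,m)$ name the point $x_t=(d_i(G)U_n(G),m)$ of $X_G$. Every point has a name, because the cosets are open in $G$. For $g\in G$ and $t'=(i',n',m')$,
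$$gx_t=x_{t'}\iff m=m',\quad U_n(G)=U_{n'}(G),\quad d_{i'}(G)^{-1}g\,d_i(G)\in U_n(G). \tag{2}$$
This condition is Borel in $(G,g)$.

Fix an enumeration of $\mathbb N^3$, and let $e_G$ list the points $x_t$ in that order, omitting repetitions. By (2) with $g=1$, the first name of $e_G(k)$ is a Borel function of $G$. So the condition $g\,e_G(k)=e_G(l)$ is Borel in $(G,g)$. For fixed $G$ it is open in $g\in G$. Consequently, in the statement
$$\exists g\in G\quad \bigwedge_{j<r} g\,e_G(k_j)=e_G(l_j),$$
we may let $g$ range over the $d_i(G)$, and the statement is Borel in $G$.

These statements specify which basic open sets meet $\widehat G$, and those with $r=2$ define $R_G$. So both maps are Borel.

### Witnesses

Code an isomorphism $\varphi:G\to H$ by the sequence $(\varphi(d_i(G)))_{i}$. Let $\alpha$ be the conjugating permutation that $\varphi$ induces. If $e_G(k)=(A,m)$ and $e_H(l)=(B,m')$, then
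$$\alpha(k)=l\iff m=m'\ \text{ and }\ \forall i\ \bigl(d_i(G)\in A\leftrightarrow\varphi(d_i(G))\in B\bigr),$$
because $A$ and $\varphi^{-1}(B)$ are clopen in $G$. This defines $\alpha$ in a Borel way from $G$, $H$ and the code of $\varphi$.

Conversely, suppose that $\alpha$ maps $R_G$ onto $R_H$, which is a Borel condition. The corresponding isomorphism sends $d_i(G)$ to the unique $h\in H$ such that, for all $k,l$,
$$d_i(G)\,e_G(k)=e_G(l)\ \Longrightarrow\ h\,e_H(\alpha(k))=e_H(\alpha(l)).$$
The function $(G,H,\alpha)\mapsto h$ has Borel graph, so it is Borel. ∎

## 4. Proof of the Main Theorem

For $G\in\mathrm{Sub}$, let $\mathcal N_G$ be the set of Roelcke precompact open subgroups of $G$, and let $\mathcal V=\{G:\mathcal N_G\neq\emptyset\}$. The assignment is clearly invariant under isomorphisms. We check the other hypotheses of Theorem B.

**Basis.** An open subgroup of a Roelcke precompact group is Roelcke precompact, directly from the definition. So $\mathcal N_G$ is a neighbourhood basis of $1$ whenever it is nonempty.

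**Countability.** Each $U\in\mathcal N_G$ contains some $G_{(n)}$, and is therefore a finite union of sets $G_{(n)}\,d_i(G)\,G_{(n)}$. There are only countably many such unions.

**Borelness.** A group $U\in\mathrm{Sub}$ is an open subgroup of $G$ if and only if
$$\forall i\ \bigl(d_i(U)\in G\bigr)\quad\text{and}\quad\exists n\,\forall i\ \bigl(d_i(G)\in S_{(n)}\to d_i(G)\in U\bigr). \tag{3}$$

Elements $g,h\in U$ lie in the same double coset of $U_{(n)}$ if and only if $g^{-1}uh\in S_{(n)}$ for some $u\in U_{(n)}$. The set of such $u$ is open in $U$, and so is every double coset. Hence $U$ is Roelcke precompact if and only if
$$\forall n\,\exists m\,\forall i\ \exists j\le m\ \exists k\quad d_k(U)\in S_{(n)}\ \text{ and }\ d_i(U)^{-1}d_k(U)\,d_j(U)\in S_{(n)}. \tag{4}$$
So the relation $U\in\mathcal N_G$ is Borel, and $\mathcal V$ is Borel by (F2).

By Theorem B and the first half of (F3), isomorphism on $\mathcal V$ is Borel reducible to $\mathrm{GI}$. The class $\mathcal V$ contains the Roelcke precompact groups by definition. It also contains the other three classes:

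- A compact group is Roelcke precompact, since its open subgroups have finite index.
- If $G$ is locally compact, then $G_{(n)}$ is compact for large $n$, so $G_{(n)}\in\mathcal N_G$.
- An oligomorphic group is Roelcke precompact, since the double coset $G_{(n)}gG_{(n)}$ is determined by the $G$-orbit of the tuple $(0,\dots,n-1,g(0),\dots,g(n-1))$.

All four classes are Borel. For Roelcke precompactness this is (4). A group $G$ is compact if and only if all its orbits on $\mathbb N$ are finite, and locally compact if and only if this holds for some $G_{(n)}$. These two properties and oligomorphy are expressed by number quantifiers over the Borel conditions "some $g\in G$ maps $\bar k$ to $\bar l$".

This proves all the upper bounds. The groups in Theorem A are compact, hence also locally compact and Roelcke precompact, which gives all the lower bounds. ∎

By (3), Theorem B also applies to any Borel class of groups with only countably many open subgroups, taking $\mathcal N_G$ to be the set of all open subgroups. This recovers the corollary to Theorem 3.1 in [KNT].
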